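# Convex hulls of lattices are tropical polytopes: a proof by rounding and Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joswig, Sturmfels and Yu proved that the min- and max-convex hulls of finitely many lattices in the Bruhat–Tits building of $\mathrm{SL}_d$ are standard triangulations of tropical polytopes in suitable membranes. We give a short proof from the definitions, using only an order equivalence, the ceiling function and Cramer's rule. The membrane is written down explicitly. As a separate result, we show that for $s\ge2$ lattices a membrane with $\binom{d+s-2}{d-1}$ vectors always suffices, and that this bound is sharp.

## 1. Statements and background

### Definitions

Let $K$ be any field with a discrete valuation $\operatorname{val}$, valuation ring $R$, uniformizer $z$ and residue field $\kappa$. A *lattice* is the $R$-span of a basis of $V=K^d$. Its *class* is $[\Lambda]=\{z^m\Lambda:m\in\mathbb Z\}$. The building $\mathcal B_d$ is the flag complex on these classes in which two distinct classes are adjacent if they have representatives with

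$$z\Lambda\subseteq\Lambda'\subseteq\Lambda. \tag{1}$$

Sets of classes are regarded as induced subcomplexes.

Fix lattices $\Lambda_i=A_iR^d$ with $A_i\in\mathrm{GL}_d(K)$, for $1\le i\le s$. Their *min-convex hull* $C$ consists of the classes of

$$\Lambda(a)=\bigcap_i z^{-a_i}\Lambda_i,\qquad a\in\mathbb Z^s .$$

Their *max-convex hull* $D$ is defined in the same way with sums in place of intersections.

Let $M=(f_1,\dots,f_n)$ be nonzero vectors spanning $V$. For $u\in\mathbb Z^n$ and a lattice $\Lambda$, put

$$\langle u\rangle=\sum_j Rz^{-u_j}f_j,\qquad r(\Lambda)=\sum_j(\Lambda\cap Kf_j),\qquad \psi(\Lambda)_j=\max\{m\in\mathbb Z: z^{-m}f_j\in\Lambda\}.$$

The *membrane* $[M]$ is the set of classes of the lattices $\langle u\rangle$, and $r$ is the *retraction* onto it.

For real vectors, inequalities, minima, ceilings and the addition of a scalar are all coordinatewise. Let $\mathbb{TP}^{n-1}=\mathbb R^n/\mathbb R(1,\dots,1)$. The *tropical polytope* $\operatorname{tconv}(v_1,\dots,v_s)$ consists of the classes of the vectors $\min_i(a_i+v_i)$ with $a\in\mathbb R^s$.

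Let $\Sigma$ be the flag complex on the integer points of $\mathbb{TP}^{n-1}$ in which two distinct points are adjacent if they have integer representatives with

$$u-1\le u'\le u. \tag{2}$$

The *standard triangulation* of a tropical polytope $P$ with integer generators consists of the simplices of $\Sigma$ whose vertices lie in $P$. We will prove that it does triangulate $P$.

Finally, for a $d$-set $B$ of indices put $p(B)=\operatorname{val}\det(f_j:j\in B)$. The *tropical linear space* $L$ of $M$ consists of the $x\in\mathbb R^n$ such that, for every $(d+1)$-set $\tau$, the minimum of $p(\tau\setminus j)+x_j$ over $j\in\tau$ is attained at least twice.

### The theorem

**Theorem 1.** Put $v_i=\psi(\Lambda_i)$ and $P=\operatorname{tconv}(v_1,\dots,v_s)$.

**(a)** For every $M$, we have $\psi\circ r=\psi$, and $\psi$ embeds $[M]$ in $\Sigma$ as an induced subcomplex. It maps $r(C)$ isomorphically onto the standard triangulation of $P$.

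**(b)** Let $M$ consist of one nonzero vector from each line that is the common kernel of $d-1$ of the $sd$ rows of $A_1^{-1},\dots,A_s^{-1}$. Then $C\subseteq[M]$. Hence $\psi$ identifies $C$ itself with the standard triangulation of $P$.

**(c)** Lattice duality identifies $D$ with the min-convex hull of the dual lattices, and hence with the standard triangulation of a tropical polytope in a membrane.

**(d)** For every $M$, we have $P\subseteq L$, and $\psi(\langle u\rangle)$ is the least point of $L$ that is $\ge u$.

Parts (b) and (c) give Theorem 1 of Joswig, Sturmfels and Yu [JSY], who also treat max-convex hulls by duality. Part (d) says that on $[M]$ our $\psi$ is their map $\Psi_M$. So (a) and (d) give the precise form of their theorem, [JSY, Proposition 22], for an arbitrary membrane. Part (d) is not used in proving (a)–(c).

### Previous proofs

The proof in [JSY] rests on three results.

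1. **The Keel–Tevelev isomorphism** between $[M]$ and the triangulated space $L$ [KT, Theorem 4.15]. This is implicit in work of Dress and Terhalle [DT]. It is reproved in [JSY, Theorem 18] from a valuated version of Ardila's Red Rule, whose proof is only sketched there.
2. **The triangulation of tropical lattice polytopes** [JSY, Theorem 11]. This goes through the cell decomposition by types of Develin and Sturmfels [DS].
3. **A membrane containing $C$.** It is obtained by enumerating $C$, which is finite by a lemma of Faltings [F].

Zhang [Z] gave a short inductive proof of finiteness. He also gave an algorithm that covers $C$ by apartments and yields a membrane with at most $d\,2^d(d!)^{s-3}$ vectors for $s\ge3$ [Z, Corollary 4.5]. For the identification with a tropical polytope he quotes [KT] and [JSY]. Refinements and extensions of the Keel–Tevelev theorem appear in [Co] and [BKKUV].

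### What is new

Our proof assumes none of the three results above.

- The one-line equivalence (3) replaces the Keel–Tevelev theorem and the matroid projection rules.
- The rounding identity (6) replaces the cell decomposition. It also lifts every simplex of $P$ to a simplex of $C$.
- Cramer's rule gives the membrane in closed form, with no enumeration or induction. Finiteness of $C$ becomes a corollary.

The complete proof is Section 2. Sections 3 and 4 prove two complements that are not needed for it. To our knowledge both are new.

**Theorem 2.** Suppose $\kappa$ is infinite, as it is for $K=\mathbb C(\!(z)\!)$. Then duality can be removed from the statement of (c). There are bases of $\Lambda_1,\dots,\Lambda_s$ whose union $M$ satisfies $D\subseteq[M]$, and for which $\psi$ identifies $D$ with the standard triangulation of a tropical polytope.

**Theorem 3.** For $s\ge2$, the hull $C$ lies in a membrane spanned by at most $\binom{d+s-2}{d-1}$ vectors. For every $K$, $d$ and $s\ge2$, some configuration requires this many.

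**Credit for ingredients.** The coordinates $\psi$ and identity (4) come from [KT] and [JSY, Lemma 21 and Proposition 22]. Equivalence (3) is an instance of residuation, a standard tool of tropical algebra [CGQ]. Hirai [H] treats buildings and tropical linear spaces as ordered sets with a shift. The complex $\Sigma$ is Freudenthal's triangulation, and its description by rounding is familiar in discrete convex analysis [Mu]. Selecting a basis from generators of a dual lattice is also used in [KKMT, §3], to show that an intersection of lattices is an intersection of at most $d$ of them. The basis formula in Step 5 appears in [Co].

## 2. Proof of Theorem 1

We use Cramer's rule in the following form.

> **(Cr)** Given finitely many vectors spanning a $d$-dimensional $K$-space, choose $d$ of them whose determinant has least valuation. Then all the vectors are $R$-linear combinations of these $d$.

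Indeed, each coefficient is the determinant of $d$ of the vectors divided by the chosen determinant.

### Step 1. Order

Directly from the definitions, $r(\Lambda)=\langle\psi(\Lambda)\rangle\subseteq\Lambda$ and

$$\langle u\rangle\subseteq\Lambda\iff u\le\psi(\Lambda), \tag{3}$$

$$\psi(\Lambda(a))=\min_i(a_i+v_i). \tag{4}$$

Also $\psi$ and $r$ preserve order, $\psi(z\Lambda)=\psi(\Lambda)-1$, and $r(z\Lambda)=z\,r(\Lambda)$. So both maps are simplicial. The lattices $\Lambda$ and $r(\Lambda)$ have the same intersection with each line $Kf_j$, so $\psi\circ r=\psi$.

If $[\Lambda]\in[M]$, then $\Lambda$ is generated by vectors on those lines, so $\Lambda=r(\Lambda)=\langle\psi(\Lambda)\rangle$. For such $\Lambda$, (3) reads

$$\Lambda\subseteq\Lambda'\iff\psi(\Lambda)\le\psi(\Lambda').$$

Hence $\psi$ is injective on $[M]$, and two lattices of the membrane satisfy (1) exactly when their images satisfy (2). Thus $\psi$ embeds $[M]$ in $\Sigma$ as an induced subcomplex.

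### Step 2. Rounding

For a real vector $x$ and $t\in\mathbb R$, write $x^t=\lceil x-t\rceil$. This is weakly decreasing in $t$, and $x^{t+1}=x^t-1$. So for $x\in\mathbb R^n$ the classes of the $x^t$ form a simplex $\sigma(x)$ of $\Sigma$, which depends only on the class of $x$. Coordinate by coordinate, we have

$$x=\int_0^1x^t\,dt,\qquad x=\min_{t\in\{x_1,\dots,x_n\}}(t+x^t). \tag{5}$$

The second identity holds because $t+\lceil x_j-t\rceil\ge x_j$, with equality at $t=x_j$.

The first identity writes $x$ as a positive convex combination of the vertices of $\sigma(x)$. We check that this is the only way to write the class of $x$ as a positive convex combination of the vertices of a simplex.

Take any simplex, fix a representative $w_0$ of one vertex, and represent the others between $w_0-1$ and $w_0$. By (2), no difference of two of these vectors has both an entry $1$ and an entry $-1$. So they form a chain $w_0\ge w_1\ge\dots\ge w_q\ge w_0-1$. If $x=\sum\theta_kw_k$ with all $\theta_k>0$ and $\sum\theta_k=1$, then

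$$x^t=w_k\qquad\text{for }\ \theta_0+\dots+\theta_{k-1}\le t<\theta_0+\dots+\theta_k .$$

So the simplex is $\sigma(x)$, and the weights are determined as lengths of intervals in $\mathbb R/\mathbb Z$. Thus $\Sigma$ triangulates $\mathbb{TP}^{n-1}$, and $\sigma(x)$ is the simplex containing $x$ in its relative interior.

### Step 3. Proof of (a)

Let $x=\min_i(a_i+v_i)\in P$, with $a\in\mathbb R^s$. Ceilings commute with minima, and the $v_i$ are integer vectors. So (4) gives

$$\boxed{\,x^t=\min_i\bigl(\lceil a_i-t\rceil+v_i\bigr)=\psi\bigl(\Lambda(a^t)\bigr).\,} \tag{6}$$

In particular, the vertices of $\sigma(x)$ lie in $P$. Conversely, if the vertices of $\sigma(x)$ lie in $P$, then $x\in P$ by the second identity in (5), because $P$ is closed under minima and adding scalars. So $P$ is exactly the union of the simplices of $\Sigma$ with vertices in $P$. These simplices are the $\sigma(x)$ with $x\in P$.

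The lattices $\Lambda(a^t)$ weakly decrease in $t$ and satisfy $\Lambda(a^{t+1})=z\Lambda(a^t)$. Their classes therefore form a simplex of $C$, and by (6) its image under $\psi$ is $\sigma(x)$. On the other hand, by (4) every simplex of $C$ maps to a simplex with vertices in $P$.

So $\psi(r(C))=\psi(C)$ is the standard triangulation of $P$. With Step 1, this proves (a). It also shows that the simplicial image $r(C)$ is an induced subcomplex.

### Step 4. Proof of (b) and (c)

The lattice $\Lambda(a)$ is defined by the $sd$ conditions $z^{a_i}\ell(f)\in R$, where $1\le i\le s$ and $\ell$ is a row of $A_i^{-1}$. Apply (Cr) to the forms $z^{a_i}\ell$. It shows that $d$ of the conditions imply all the others. So $\Lambda(a)$ is spanned by the basis dual to those $d$ forms.

Each vector of this basis is killed by $d-1$ independent rows, so it lies on one of the lines chosen in (b). Hence $M$ spans $V$ and $r(\Lambda(a))=\Lambda(a)$. This proves (b).

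For (c), let $\Lambda^*=\{\ell\in V^*:\ell(\Lambda)\subseteq R\}$. Dual bases show that $\Lambda^{**}=\Lambda$. Duality reverses inclusions and sends $z\Lambda$ to $z^{-1}\Lambda^*$, so it is an isomorphism of buildings. Since

$$\Bigl(\sum_i z^{a_i}\Lambda_i\Bigr)^*=\bigcap_i z^{-a_i}\Lambda_i^*,$$

it carries $D$ onto the min-convex hull of the $\Lambda_i^*$. Now apply (b).

### Step 5. Proof of (d)

Let $\Lambda$ be any lattice and put $w=\psi(\Lambda)$. Then $cf_j\in z^m\Lambda$ if and only if $\operatorname{val}c+w_j\ge m$.

For a $(d+1)$-set $\tau$, Cramer's rule gives a relation $\sum_{j\in\tau}c_jf_j=0$ with $\operatorname{val}c_j=p(\tau\setminus j)$. If $m=\min_j(\operatorname{val}c_j+w_j)$ were attained only once, exactly one term of this relation would lie outside $z^{m+1}\Lambda$. That is impossible, so $w\in L$. Since $L$ is closed under minima and adding scalars, $P\subseteq L$.

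Now take $\Lambda=\langle u\rangle$, so that $w\ge u$ by (3). Let $x\in L$ with $x\ge u$. By (Cr), $\Lambda$ has a basis $(z^{-u_k}f_k)_{k\in B}$. Writing $f_j=\sum_{k\in B}c_kf_k$, we get

$$w_j=\min_{k\in B}(\operatorname{val}c_k+u_k)\le\min_{k\in B}(\operatorname{val}c_k+x_k)\le x_j .$$

The last inequality is trivial if $j\in B$. Otherwise it follows from the condition defining $L$ for $\tau=B\cup\{j\}$, because $\operatorname{val}c_k=p(\tau\setminus k)-p(B)$. So $w\le x$. ∎

**Two consequences.** By (d), $\psi([M])$ is the set of all integer points of $L$. With Step 1, this recovers the Keel–Tevelev isomorphism. Also, $P$ is bounded, since $x_j-x_k\le\max_i(v_{ij}-v_{ik})$ on $P$. So $C$ and $D$ are finite, which is Faltings' lemma.

## 3. Proof of Theorem 2

Fix $i$. In each of the finitely many classes of $D$, take the largest lattice $\Lambda$ that does not contain $\Lambda_i$. It contains $z\Lambda_i$, so $(\Lambda\cap\Lambda_i)/z\Lambda_i$ is a proper subspace of $\Lambda_i/z\Lambda_i$.

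Since $\kappa$ is infinite, $\Lambda_i/z\Lambda_i$ has a basis avoiding all these subspaces. Lift it to a basis of $\Lambda_i$. Every vector $f$ of the lifted basis satisfies

$$f\in\Lambda\ \Longrightarrow\ \Lambda_i\subseteq\Lambda\qquad\text{whenever }[\Lambda]\in D. \tag{7}$$

Let $M$ be the union of these $s$ bases. Then $D\subseteq[M]$ by definition.

Let $C'$ be the min-convex hull of the finite set $D$, and let $[\Gamma]\in C'$. By (7), for $f$ in the $i$-th basis we have $z^{-m}f\in\Gamma$ if and only if $z^{-m}\Lambda_i\subseteq\Gamma$. So $r(\Gamma)=\sum_i z^{-m_i}\Lambda_i$, where $m_i$ is the largest such $m$. Hence $r(C')\subseteq D$. Since $D\subseteq C'$ and $r$ fixes $D$, we get $r(C')=D$. Now apply Theorem 1(a) to $C'$. ∎

**Remark.** The hypothesis on $\kappa$ cannot be dropped, so over a general field the dual formulation (c) is the correct one. Let $\kappa$ be finite and $d=3$. Let $D$ consist of the classes of $R^3$ and of the preimages $\Lambda_H\subset R^3$ of all planes $H\subset\kappa^3$. This set is its own max-convex hull.

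Suppose $D\subseteq[M]$, and scale $f_1$ into $R^3\setminus zR^3$. Its reduction lies in two distinct planes $H$ and $H'$. The class of $\Lambda_H\cap\Lambda_{H'}=Rf_1+zR^3$ is then in $[M]$ but not in $D$. So $\psi(D)$ is not closed under minima.

## 4. Proof of Theorem 3

Let $e_1,\dots,e_s$ be the unit vectors of $\mathbb Z^s$. Write $\mathbb N=\{0,1,\dots\}$ and $|c|=\sum c_i$. Define

$$Q(a)=\Lambda(a)\Big/\sum_i\Lambda(a-e_i),\qquad m(a)=\dim_\kappa Q(a).$$

Here $Q(a)$ is a $\kappa$-vector space because $\Lambda(a-e_i)\supseteq z\Lambda(a)$. Its dimension depends only on the class $[a]\in\mathbb Z^s/\mathbb Z(1,\dots,1)$. Put $\mu=\sum_{[a]}m(a)$.

### The inequality $\mu\le\binom{d+s-2}{d-1}$

For $c\in\mathbb N^s$ with $|c|=d$, let $\nu(c)$ be the least valuation of a determinant of $d$ linear forms, of which $c_i$ are taken from $\Lambda_i^*$ for each $i$. This is a finite integer. Such determinantal invariants of lattice configurations are studied in [LO].

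Fix $a$ with $m=m(a)\ge1$. We have $\Lambda(a)^*=\sum_i z^{a_i}\Lambda_i^*$. So the images $W_i$ of the lattices $z^{a_i}\Lambda_i^*$ span

$$E=\Lambda(a)^*/z\Lambda(a)^*,$$

which is the dual space of $\Lambda(a)/z\Lambda(a)$. Since $z\Lambda(a-e_i)^*=z^{a_i}\Lambda_i^*+z\Lambda(a)^*$, the space $W_i$ is the annihilator of $\Lambda(a-e_i)/z\Lambda(a)$. Therefore $W=\bigcap_iW_i$ is dual to $Q(a)$ and has dimension $m$.

Let $\Delta$ be the least valuation of a determinant of $d$ forms in $\Lambda(a)^*$. It is attained by any $d$ forms that reduce to a basis of $E$.

Choose a basis of $E/W$ represented by $b_i$ vectors from $W_i$ for each $i$, so that $|b|=d-m$. Let $c\in\mathbb N^s$ satisfy $c\ge b$ and $|c|=d-1$. Since $s\ge2$, there are at least $m$ such $c$.

The vectors of a basis of $W$ lie in all of $W_1,\dots,W_s$, so we may assign them to these spaces as we please. Thus, for each $i$, the space $E$ has a basis drawn from $W_1,\dots,W_s$ with multiplicities $c+e_i$. Lifting this basis gives

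$$\nu(c+e_i)+a\cdot(c+e_i)=\Delta .$$

So $a_i+\nu(c+e_i)$ is independent of $i$. This means that **$c$ determines $[a]$**.

Each class $[a]$ therefore uses at least $m(a)$ vectors $c\in\mathbb N^s$ with $|c|=d-1$, and no two classes share one. There are $\binom{d+s-2}{d-1}$ such vectors in all, which proves the inequality.

### A membrane with $\mu$ vectors

For each class choose a representative $a$, and lift a basis of $Q(a)$ to $\Lambda(a)$. Let $M$ consist of these $\mu$ vectors, and define $r$ by the same formula as before. By scaling,

$$\Lambda(a)=r(\Lambda(a))+\sum_i\Lambda(a-e_i)$$

for every $a$. Iterating $q$ times and using that $r$ preserves inclusions, we get

$$\Lambda(a)=r(\Lambda(a))+\sum_{b\in\mathbb N^s,\ |b|=q}\Lambda(a-b).$$

When $q$ is large, every such $b$ has a large coordinate $b_i$, and then $\Lambda(a-b)\subseteq z^{b_i-a_i}\Lambda_i\subseteq z\Lambda(a)$. Nakayama's lemma gives $r(\Lambda(a))=\Lambda(a)$. So $M$ spans $V$ and $C\subseteq[M]$.

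### Sharpness

The example is modelled on the lines cut out by $s$ generic flags; compare [AB]. Choose $sd$ linear forms $\ell_{iq}$, for $1\le i\le s$ and $0\le q<d$, with coefficients in $R$ and with any $d$ of them independent. Vandermonde rows will do, since $R$ is infinite. Let the integer $T$ exceed the valuations of all their $d\times d$ determinants.

Call $f$ *primitive* if $f\in R^d\setminus zR^d$. For a primitive $f$, at most $d-1$ of the forms satisfy $\operatorname{val}\ell_{iq}(f)\ge T$. Otherwise, for the matrix $A$ of $d$ such forms, we would have $(\det A)f=\operatorname{adj}(A)Af\in z^TR^d$, contrary to the choice of $T$.

Set $\Lambda_i=\{f:\operatorname{val}\ell_{iq}(f)\ge-qT\text{ for all }q\}$. For $c\in\mathbb N^s$ with $|c|=d-1$,

$$\Lambda(-Tc)=\{f:\operatorname{val}\ell_{iq}(f)\ge(c_i-q)T\text{ for all }i,q\}.$$

This lattice contains a primitive vector, namely one killed by the $d-1$ forms with $q<c_i$. So it is not contained in $zR^d$.

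Suppose $C\subseteq[M]$, and scale every $f_j$ to be primitive. The lattice $\Lambda(-Tc)$ is generated by multiples of the $f_j$, and one of these generators lies outside $zR^d$. So $\Lambda(-Tc)$ contains some $f_j$.

For this $j$, the inequality $\operatorname{val}\ell_{iq}(f_j)\ge T$ holds for the $d-1$ pairs with $q<c_i$, and therefore for no other pair. Hence $j$ determines $c$, and $n\ge\binom{d+s-2}{d-1}$. ∎
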